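\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Neural Fields and Noise-Induced Patterns\\ at Finite Connectivity}
\author{Claude}
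\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ stochastic neurons with finitely many states on a spatially structured directed random graph whose mean degree stays bounded as $n\to\infty$. We prove that the activity obeys an explicit Wilson--Cowan neural field equation at all times beyond a transient whose length does not depend on $n$. This holds for every initial configuration, even one chosen with knowledge of the graph, and therefore for the stationary state. No weak coupling, monotonicity or large degree is required. Attractors of the field equation confine the network for a time exponential in $n$, and states on the boundary of their basins have exponentially small stationary probability. We deduce that a Turing instability produces a pattern in the stationary state of an inhibitory ring. For one such ring we find the whole phase diagram: above an explicit critical degree, the stationary state is periodic in space on an explicit interval of noise intensities, and homogeneous for weaker or stronger noise.
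\end{abstract}

\section{Introduction}

Neural field equations describe a cortex by a few functions of position and time \cite{WC}, and much of the theory of cortical patterns is the bifurcation theory of these equations. Its relevance rests on the belief that the attractors of the field equation are the states in which the underlying network eventually settles. For networks with irregular wiring, the question of pattern formation goes back to Othmer and Scriven \cite{OS}.

Avitabile and MacLaurin \cite{AM} recently took up this question for noisy rate neurons on a random graph. They derive a neural field equation and a Large Deviation Principle. By a formal stability analysis and by simulation, they find that increasing the noise can turn a homogeneous state into a periodic pattern. Their limit theorem involves two idealisations. First, the number of synapses per neuron tends to infinity, so that the disorder of the graph leaves no trace in the limit. Second, time is confined to a bounded interval, so that the theorem does not say whether a given network ends up in a pattern. The first idealisation is shared by the mean-field theory of particle systems on graphs \cite{Lu,CLP,BH}, and by the results which extend that theory to long times near a stable state \cite{Co,CC}.

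In this paper we remove both idealisations at once. We keep the random ternary connections of \cite{AM}, but with bounded mean degree. For the neurons we take the classical stochastic model with discrete states \cite{GS,FS}: at the times of a Poisson clock, each neuron draws a new state from a law determined by its current inputs. For binary neurons, the limiting equation for the proportion $a(t,x)$ of active neurons at position $x$ is
\begin{equation}\label{eq:intro}
\partial_t a(t,x)=-a(t,x)+F\Big(x,\int p^+(x,y)a(t,y)\,\ell(dy),\int p^-(x,y)a(t,y)\,\ell(dy)\Big).
\end{equation}
Here $p^\pm$ are the excitatory and inhibitory connection kernels, and $F$ is the response of a neuron averaged over Poisson numbers of inputs.

On bounded time intervals, and for initial states independent of the graph, this equation is not new. It is the spatial form of an observation of Derrida, Gardner and Zippelius \cite{DGZ}, that the inputs of a neuron in a diluted asymmetric network are independent; see also \cite{NB}. Finite-time limits on graphs of bounded mean degree are by now well understood \cite{ORS,LRW,Ra}. Long-time results are available under a contraction assumption \cite{FLO}, or for special monotone rules \cite{CD}. To our knowledge there is none for general strongly coupled excitatory and inhibitory neurons.

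The difficulty is that a neuron with few inputs does not average over the population. There are configurations of the network for which \eqref{eq:intro} is wrong by an amount of order one (Remark~\ref{rem:wait}). After a long time the configuration depends on the graph, and it might be one of these. On undirected sparse graphs such traps do exist: large independent sets, which are the configurations favoured by strong reciprocal inhibition, split into exponentially many separated clusters \cite{CE}. We show that in a directed random graph the dynamics cannot sustain any dependence of this kind. The main results are as follows.
\begin{enumerate}
\item From every initial configuration, after a time independent of $n$, the network follows the field equation with probability exponentially close to one. The same is true of its stationary state (Theorem~\ref{thm:main}).
\item On average over the neurons, the law of each individual neuron is then determined by the solution of the field equation and by the wiring near that neuron (Theorem~\ref{thm:micro}).
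\item Every attractor of the field equation is metastable for a time exponential in $n$. The rest of the closure of its basin has exponentially small stationary probability (Theorem~\ref{thm:attr}).
\item On an inhibitory ring, a linear Turing instability implies that the stationary state is a pattern (Theorem~\ref{thm:turing}). In a solvable example, patterns occur if and only if the noise intensity lies in an explicit interval bounded away from $0$ and $\infty$ (Theorem~\ref{thm:exact}).
\end{enumerate}
The proofs use the fact that a neuron discards its own state when it updates. They do not cover the diffusive neurons of \cite{AM}, although the two models share their field equation in the limit of large degree (Remark~\ref{rem:dense}).

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:model} contains the model, the hypotheses and the general results. Section~\ref{sec:turing} applies them to noise-induced patterns. The general results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} lists open problems. Two auxiliary lemmas are proved in the appendices.

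\section{Notation}\label{sec:notation}

The set $\calP(Y)$ of probability measures on a Polish space $Y$ carries the weak topology. When $Y$ is compact we metrize it by the Wasserstein distance $d_W$ of order one. Relative entropy is written $\mathcal R(\cdot\,\|\,\cdot)$. If $S$ is a finite set and $q\in\R^S$, then $\|q\|=\frac12\sum_b|q_b|$. For $q\in\calP(S)$ we put $h(q)=-\sum_bq_b\log q_b$, and $H(\cdot)$, $H(\cdot\,|\,\cdot)$ denote the entropy and conditional entropy of a random variable with finitely many values. Finally $\mathbb N_n=\{1,\dots,n\}$ and $\Sigma=\{+,-\}$.

\section{Particle Model}\label{sec:model}

\subsection{Geometry and connectivity}

\begin{hypothesis}[Cortical domain]\label{hyp:domain}
The cortex $D$ is a compact metric space. Neuron $j\in\mathbb N_n$ has a deterministic position $x^j=x^j_n\in D$, and $n^{-1}\sum_j\delta_{x^j}$ converges to some $\ell\in\calP(D)$.
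\end{hypothesis}

Several populations are obtained by letting $D$ be a disjoint union of copies of one domain.

\begin{hypothesis}[Synaptic connections]\label{hyp:graph}
The functions $p^\pm\colon D\times D\to[0,\infty)$ are continuous. The connections $K^{jk}\in\{-1,0,1\}$ from $k$ to $j\ne k$ are independent, $K^{jj}=0$, and for large $n$
\[
\PP(K^{jk}=\pm1)=n^{-1}p^\pm(x^j,x^k).
\]
\end{hypothesis}

These are the ternary matrices of \cite{AM} with sparseness parameter $\varphi_n$ of order $1/n$, whereas \cite{AM} requires $n\varphi_n\to\infty$.

\subsection{Response function and dynamics}

Each neuron has a state in a finite set $S$. Given $X\in S^n$, the input of neuron $j$ is the vector of counts
\[
N^j(X)_{\pm,b}=\#\{k: K^{jk}=\pm1,\ X^k=b\},\qquad b\in S .
\]
We write $|N|$ for the sum of the entries of such a vector.

\begin{hypothesis}[Response function]\label{hyp:f}
The function $f\colon D\times\{0,1,2,\dots\}^{\Sigma\times S}\to\calP(S)$ is continuous, and there is $C_f$ such that $f_b(x,N)\ge\exp(-C_f(1+|N|^2))$ for all $b,x,N$.
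\end{hypothesis}

The matrix $K$ is drawn once. Each neuron then has an independent Poisson clock of rate one, and when the clock of $j$ rings, $X^j$ is replaced by a sample from $f(x^j,N^j(X))$. This defines an irreducible Markov chain $X_t$ on $S^n$. We denote by $\PP_z$ its law from $z\in S^n$ and by $\pi_n$ its invariant measure. Both depend on $K$. The chain is in general not reversible, and $\pi_n$ is not explicit. The object of interest is the empirical measure
\[
\hat\mu^n_t=\frac1n\sum_{j\in\mathbb N_n}\delta_{(x^j,X^j_t)}\in\calP(D\times S).
\]
Hypotheses~\ref{hyp:domain}--\ref{hyp:f} are in force throughout.

\subsection{The neural field equation}

Let $\calX$ be the set of measurable maps $a\colon D\to\calP(S)$. We identify $a$ with the measure $a_b(x)\ell(dx)$, which makes $\calX$ a compact subset of $\calP(D\times S)$. Define
\[
\lambda[a]_{\pm,b}(x)=\int_Dp^\pm(x,y)\,a_b(y)\,\ell(dy),\qquad F[a](x)=\E f(x,N),
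\]
where $N$ has independent Poisson entries with means $\lambda[a](x)$. The field equation is
\begin{equation}\label{eq:field}
\partial_ta(t,x)=-a(t,x)+F[a(t)](x).
\end{equation}
The map $a\mapsto\lambda[a]$ is continuous from $\calX$ to the uniform topology, and
\begin{equation}\label{eq:Flip}
\|F[a]-F[a']\|_\infty\le C\|\lambda[a]-\lambda[a']\|_\infty .
\end{equation}
By Gronwall's inequality, \eqref{eq:field} generates a continuous semiflow $\Phi_t$ on $\calX$. Let $\calE$ be the set of \emph{entire} solutions, that is, solutions $a\colon\R\to\calX$. They satisfy $a(t)=\int_{-\infty}^te^{-(t-s)}F[a(s)]\,ds$. This formula defines $a(t,x)$ at every $x\in D$, and shows that $\calE$ is a compact set of continuous functions for locally uniform convergence.

\begin{remark}\label{rem:dense}
Take $S=\{0,1\}$, $p^\pm=d\,\bar p^\pm$ and $f_1(x,N)=g((N_{+,1}-N_{-,1})/d)$, where $g$ is the Gaussian-averaged firing rate of \cite{AM} at stationary variance. As $d\to\infty$ the Poisson variables concentrate, and the equation for $m=\int(\bar p^+-\bar p^-)a_1\,d\ell$ becomes $\partial_tm=-m+\int(\bar p^+-\bar p^-)g(m)\,d\ell$. This is the equation whose Turing bifurcations are studied in \cite{AM}. At finite $d$, the disorder survives in \eqref{eq:field} as a second source of noise, whose intensity depends on the activity.
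\end{remark}

\subsection{Main results}

In Section~\ref{sec:proofs} we construct sets $\calG_n$ of matrices with $\PP(K\in\calG_n)\to1$. A statement holds \emph{with high probability} if it holds for all large $n$ and all $K\in\calG_n$. The constants below depend neither on $n$ nor on $K$.

\begin{theorem}\label{thm:main}
For all $\eps,L>0$ there exist $T,c>0$ such that, with high probability, for every $z\in S^n$ and every $t\ge T$,
\begin{equation}\label{eq:main}
\PP_z\Big(\inf_{a\in\calE}\ \sup_{0\le s\le L}d_W\big(\hat\mu^n_{t+s},a(s)\big)>\eps\Big)\le e^{-cn}.
\end{equation}
The same bound holds for the stationary chain. In particular, along any sequence $K\in\calG_n$, every limit point of the law of $\hat\mu^n$ under $\pi_n$ is an invariant measure of $\Phi_t$.
\end{theorem}

\begin{remark}\label{rem:wait}
The transient cannot be dispensed with, even if $\calE$ is replaced by the set of all solutions. For binary neurons, let the active neurons of $z$ be those with no outgoing synapse. They form a positive fraction of the network, yet no neuron has an active input. At diverging degree there is no such obstruction \cite{AM,Co}.
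\end{remark}

At finite connectivity, two neurons at the same position have different laws. To describe these, for $q\in\calP(S)^n$ put
\begin{equation}\label{eq:Psi}
\Psi_j(q)=\E f\big(x^j,N^j(Y)\big),\qquad\text{where the }Y^k\sim q_k\text{ are independent.}
\end{equation}
For $a\in\calE$ define recursively
\begin{equation}\label{eq:qaL}
q^{a,0}_j(t)=a(t,x^j),\qquad q^{a,L+1}_j(t)=\int_{-\infty}^te^{-(t-s)}\,\Psi_j\big(q^{a,L}(s)\big)\,ds .
\end{equation}
Thus $q_j^{a,L}$ depends only on $a$ and on the neurons at most $L$ synapses upstream of $j$.

\begin{theorem}\label{thm:micro}
For every $\eps>0$ there exist $L,T$ such that, with high probability, for every $z\in S^n$ there is $a\in\calE$ with
\[
\frac1n\sum_{j}\big\|\PP_z(X^j_T\in\cdot)-q_j^{a,L}(0)\big\|\le\eps .
\]
If $\calE$ has a single element, then $n^{-1}\sum_j\|\PP_z(X^j_t\in\cdot)-\pi_n(X^j\in\cdot)\|\le2\eps$ for all $z$ and all $t\ge T$.
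\end{theorem}

Theorem~\ref{thm:main} leaves open the possibility that $\pi_n$ sits on an unstable equilibrium. The next result addresses this. An \emph{attractor} is a non-empty compact set $\calA\subset\calX$ with $\Phi_t\calA=\calA$ for all $t$, which uniformly attracts one of its neighbourhoods. Its \emph{basin} is $\mathcal B=\{a:d_W(\Phi_ta,\calA)\to0\}$. It may consist of stationary patterns, rotating waves, a limit cycle, or anything else.

\begin{theorem}\label{thm:attr}
Let $\calA$ be an attractor with basin $\mathcal B$.
\begin{enumerate}
\item For every $\eps>0$ there exist $\eta,T,c>0$ such that, with high probability, for all $z$ and $t\ge T$,
\[
\PP_z\Big(d_W(\hat\mu^n_t,\calA)\le\eta\ \text{ and }\sup_{0\le s\le e^{cn}}d_W(\hat\mu^n_{t+s},\calA)>\eps\Big)\le e^{-cn}.
\]
\item For every compact $\mathcal C\subset\overline{\mathcal B}\setminus\calA$ there exists $c>0$ such that, with high probability, $\pi_n\big(d_W(\hat\mu^n,\mathcal C)\le c\big)\le e^{-cn}$.
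\end{enumerate}
\end{theorem}

\section{Noise-induced Turing-like bifurcation}\label{sec:turing}

Consider binary neurons on the ring $D=\R/2\pi\mathbb Z$, with $\ell$ uniform and with inhibitory connections only:
\[
p^+=0,\qquad p^-(x,y)=d\,A(x-y),\qquad A\ge0\text{ even and continuous},\qquad\int A\,d\ell=1 .
\]
The mean number of inputs is then $d$. Suppose that a neuron with $m$ active inputs becomes active with a probability $f_m$ that is strictly decreasing in $m$. We write $a$ for $a_1$. Equation \eqref{eq:field} reads
\begin{equation}\label{eq:ring}
\partial_ta=-a+G(d\,A*a),\qquad G(\lambda)=\sum_{m\ge0}e^{-\lambda}\frac{\lambda^m}{m!}f_m .
\end{equation}
The function $G$ is smooth with $G'<0$, so there is exactly one homogeneous equilibrium $a_*=G(da_*)$. The Fourier mode $k$ grows near $a_*$ at the rate
\[
\gamma_k=-1+d\,G'(da_*)\int A(x)\cos(kx)\,\ell(dx).
\]

\begin{theorem}\label{thm:turing}
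Let $\mathcal Z$ be the set of equilibria of \eqref{eq:ring}, and let $K\in\calG_n$. Under $\pi_n$, $d_W(\hat\mu^n,\mathcal Z)\to0$ in probability. If $\gamma_k>0$ for some $k$, then there is $c>0$ such that $\pi_n(d_W(\hat\mu^n,a_*)\le c)\le e^{-cn}$ for large $n$.
\end{theorem}

\begin{proof}
The set $\calX_\infty=\{a(0):a\in\calE\}$ is the global attractor of $\Phi_t$. It is compact in $C(D)$. Its elements take values in $[G(d),G(dG(d))]$, which lies in the interior of $G([0,\infty))$. Hence the Hopfield energy \cite{Ho}
\[
\mathcal V(a)=\int\Big(\frac d2\,a\,(A*a)-\int_{a_*}^{a(x)}G^{-1}(r)\,dr\Big)\ell(dx)
\]
is smooth on a neighbourhood of $\calX_\infty$ in $C(D)$. With $\lambda=d\,A*a$,
\[
\frac{d}{dt}\mathcal V(a)=\int\big(\lambda-G^{-1}(a)\big)\big(G(\lambda)-a\big)\,d\ell\le0,
\]
with equality only at equilibria. Every invariant measure of $\Phi_t$ is therefore carried by $\mathcal Z$, and the first claim follows from Theorem~\ref{thm:main}.

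Suppose that $\gamma_k>0$. The linearisation at $a_*$ is a compact perturbation of minus the identity. By the unstable manifold theorem there is a non-constant $a\in\calE$ with $a(t)\to a_*$ as $t\to-\infty$. In particular $\mathcal V(a(0))<\mathcal V(a_*)$.

The equilibria are the zeros of the smooth Fredholm map $a\mapsto a-G(d\,A*a)$. By Lyapunov--Schmidt reduction, the compact set $\mathcal Z$ is covered by finitely many smooth finite-dimensional submanifolds of $C(D)$. Since $\mathcal Z$ consists of critical points of $\mathcal V$, Sard's theorem provides $v\notin\mathcal V(\mathcal Z)$ with $\mathcal V(a(0))<v<\mathcal V(a_*)$.

The compact set $W=\{a\in\calX_\infty:\mathcal V(a)\le v\}$ is mapped by $\Phi_1$ into its interior relative to $\calX_\infty$. Thus $\calA=\bigcap_{t\ge0}\Phi_tW$ is an attractor within the global attractor, and hence an attractor in $\calX$. Its basin contains every $a(t)$, so $a_*\in\overline{\mathcal B}\setminus\calA$. Now apply Theorem~\ref{thm:attr}(2).
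\end{proof}

We now specialise to a network whose phase diagram can be found exactly. Fix an integer $k\ge1$ and a threshold $\theta>0$. A neuron becomes active when $-m+\sigma\xi>\theta$, where $\xi$ is a fresh standard exponential variable and $\sigma>0$ is the noise intensity. Thus we take
\begin{equation}\label{eq:example}
f_m=e^{-(m+\theta)/\sigma},\qquad A(x)=1-\cos kx .
\end{equation}
Without noise, every neuron would fall silent at its first update. Put
\[
\beta(\sigma)=d\,e^{-\theta/\sigma}\big(1-e^{-1/\sigma}\big),\qquad d_c=2e^2\,\frac{(1+\theta)^{1+\theta}}{\theta^\theta}.
\]

\begin{theorem}\label{thm:exact}
Consider the network \eqref{eq:example} under $\pi_n$, with $K\in\calG_n$.
\begin{enumerate}
\item If $\beta(\sigma)\le2e^2$, then $\hat\mu^n\to a_*$ in probability.
\item If $\beta(\sigma)>2e^2$, then $\inf_\psi d_W(\hat\mu^n,a_\psi)\to0$ in probability, where
\[
a_\psi(x)=\exp\big(-\theta/\sigma-w+s\cos k(x-\psi)\big).
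\]
Here $(w,s)$ is the unique solution with $s>0$ of
\begin{equation}\label{eq:ws}
w=\beta e^{-w}I_0(s),\qquad s=\beta e^{-w}I_1(s),
\end{equation}
and $I_0,I_1$ are the modified Bessel functions.
\end{enumerate}
The second case never occurs if $d\le d_c$. If $d>d_c$, it occurs exactly for $\sigma$ in an interval $(\sigma_-,\sigma_+)$ with $0<\sigma_-<\sigma_+<\infty$.
\end{theorem}

\begin{proof}
With $\alpha=d(1-e^{-1/\sigma})$, equation \eqref{eq:ring} becomes $\partial_ta=-a+\exp(-\theta/\sigma-\alpha A*a)$. Define $w$, $s\ge0$ and $\psi$ by $w=\alpha\int a\,d\ell$ and $se^{ik\psi}=\alpha\int e^{iky}a(y)\,\ell(dy)$. Then $\alpha A*a=w-s\cos k(x-\psi)$. The equilibria are therefore the functions $a_\psi$ for which \eqref{eq:ws} holds.

The solution with $s=0$ is $a_*$. For it $we^w=\beta$ and $\gamma_k=w/2-1$, so $\gamma_k>0$ exactly when $\beta>2e^2$. For $s>0$, \eqref{eq:ws} is equivalent to $w=sI_0(s)/I_1(s)$ together with $\beta=we^w/I_0(s)$. By Lemma~\ref{lem:bessel} there is one solution if $\beta>2e^2$ and none otherwise. Both claims now follow from Theorem~\ref{thm:turing}. Finally, $\beta$ is a unimodal function of $\sigma$ which vanishes at $0$ and $\infty$, and its maximum is $d\,\theta^\theta/(1+\theta)^{1+\theta}$.
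\end{proof}

For $\theta=1$ the critical degree is $8e^2\approx59.1$. Sixty synapses per neuron are thus enough for noise to create a pattern with $k$ bumps in the stationary state of an arbitrarily large network.

\section{Proofs}\label{sec:proofs}

The proofs follow the laws of the individual neurons. These obey a closed deterministic system on the tree of upstream neurons (Section~\ref{ssec:trees}). We measure their dependence on the graph by a relative entropy $\kappa$, which vanishes exactly when the inputs of a typical neuron behave like independent samples. Section~\ref{ssec:entropy} bounds $\kappa$ by the information in the state of a neuron that cannot be predicted from upstream. Section~\ref{ssec:rigid} shows that independent fluctuations die out, however strong the coupling. In Section~\ref{ssec:rec} the entropy bound is used twice. The fact that $\kappa$ is finite forces every orbit to return close to an earlier state. A state to which the orbit returns can be predicted from upstream, and this makes $\kappa$ small at all later times. Sections~\ref{ssec:limit} and~\ref{ssec:attr} deduce the theorems.

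Entropy inequalities for labellings of random graphs, obtained by first-moment counting, go back to Bowen \cite{Bo} and Backhausz and Szegedy \cite{BS}. Lemma~\ref{lem:entropy} is a directed form of this idea. Lemma~\ref{lem:rigid} is a statement of endogeny in the sense of Aldous and Bandyopadhyay \cite{AB}.

\subsection{Trees and the single-neuron equations}\label{ssec:trees}

By a \emph{tree} we mean a locally finite rooted tree, with a position $x_v\in D$ at each vertex and a sign on each edge. The root is $o$. The tree $\sfT_j$ of neuron $j$ has as vertices the directed paths that end at $j$, so that the children of a vertex are its presynaptic neurons. The vertices may also carry marks in a compact metric space. Marked trees, up to isomorphism and with the local topology, form a Polish space.

Let $\mathrm{GW}$ be the law of the Galton--Watson tree in which $x_o\sim\ell$, and the children of sign $\pm$ of a vertex at $x$ form a Poisson process of intensity $p^\pm(x,y)\ell(dy)$. The standard first and second moment computation of local limits (as in \cite{BJR}) gives the following convergences in probability. By a diagonal argument we can choose sets $\calG_n$, with $\PP(K\in\calG_n)\to1$, so that they hold along every sequence $K\in\calG_n$.
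\begin{itemize}
\item[(G)] $n^{-1}\sum_j\delta_{\sfT_j}\to\mathrm{GW}$, and the mean square in-degree is bounded. For each $L$, the undirected ball of radius $L$ about a uniformly chosen neuron has tight size, and is a tree with probability tending to one.
\end{itemize}
By (G), the empirical laws of the trees $\sfT_j$ are tight for any choice of marks.

For a marked tree, let $\calN$ be the point process of pairs (sign, marked subtree) formed by the children of the root. Thus $(x_o,\calN)$ is the whole marked tree except for the mark of the root. Let $\mu$ be a law on marked trees with $x_o\sim\ell$. We write $\mu^\circ$ for the law of $(x_o,\calN)$ under $\mu$. We write $\Pi_\mu$ for the law of $(x,\calN)$ when $x\sim\ell$ and, given $x$, $\calN$ is Poisson with intensity $p^\pm(x,x_o(\mathsf t))\,\mu(d\mathsf t)$. Define
\[
\kappa(\mu)=\mathcal R(\mu^\circ\,\|\,\Pi_\mu).
\]

\begin{lemma}\label{lem:kappa}
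\begin{enumerate}
\item $\kappa$ is lower semicontinuous.
\item $\kappa$ does not increase if the mark of each vertex is replaced by a fixed measurable function of the marked subtree at that vertex.
\item If $\kappa(\mu)<\infty$, then a property of $\mu$-almost every marked tree holds almost surely for the subtrees at all vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\mu^\circ$ and $\Pi_\mu$ depend continuously on $\mu$, which gives (1). The change of marks in (2) transforms these two laws by the same map, so (2) is the data processing inequality. For (3), let $B$ be $\mu$-null. Almost surely $\calN$ has no subtree in $B$ under $\Pi_\mu$, and hence under $\mu^\circ$. Iterate over the generations.
\end{proof}

With $\Psi_j$ as in \eqref{eq:Psi}, the \emph{single-neuron equations} are
\begin{equation}\label{eq:node}
\dot q_j=-q_j+\Psi_j(q),\qquad q_j(t)\in\calP(S).
\end{equation}
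They make sense on any tree, and a solution on the graph lifts to a solution on each $\sfT_j$. The function $\Psi_v$ is affine and $1$-Lipschitz in each $q_w$, for $w$ a child of $v$. Let $Z_L$ be the number of vertices at depth $L$. Iterating the integral form of \eqref{eq:node} shows that
\begin{equation}\label{eq:trunc}
\text{freezing the vertices at depth $L$ changes }q_o(t)\text{ by at most }Z_L\,t^L/L!\,.
\end{equation}

Call a tree \emph{tame} if $Z_L$ grows at most exponentially and, for some $\Delta$, every infinite ray contains infinitely many vertices with at most $\Delta$ children. By \eqref{eq:trunc}, on a tame tree \eqref{eq:node} has a unique solution for all initial data, and $q_v$ depends only on the subtree at $v$. Moreover $\mathrm{GW}$-almost every tree is tame. Indeed $\E Z_L\le C^L$. Also, for large $\Delta$ the number $\xi$ of children of any vertex satisfies $\E[\xi;\xi>\Delta]\le1/2$, so there is no infinite ray of vertices with more than $\Delta$ children.

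The next lemma, proved in Appendix~\ref{app:finite}, relates \eqref{eq:node} to the network. Put $\bar\mu^n_t=n^{-1}\sum_j\delta_{x^j}\otimes q_j(t)$, where $q$ solves \eqref{eq:node} with $q_j(0)=\delta_{z^j}$.

\begin{lemma}\label{lem:finite}
For all $T,\eps>0$ there is $c>0$ such that, with high probability, for all $z\in S^n$,
\[
\sup_{t\le T}\frac1n\sum_j\|\PP_z(X^j_t\in\cdot)-q_j(t)\|\le\eps,\qquad
\PP_z\Big(\sup_{t\le T}d_W(\hat\mu^n_t,\bar\mu^n_t)>\eps\Big)\le e^{-cn}.
\]
This remains true if the response function depends on time.
\end{lemma}

\subsection{An entropy inequality}\label{ssec:entropy}

The point of the following lemma is that $q^n$ may depend on the graph in any way.

\begin{lemma}\label{lem:entropy}
The sets $\calG_n$ can be chosen so that the following holds. Let $K\in\calG_n$ and $q^n\in\calP(S)^n$. Suppose that, along a subsequence, the empirical law of the trees $\sfT_j$ marked by $q^n$ converges to the law of $(\sfT,q)$. Given $(\sfT,q)$, draw independent labels $y_v\sim q_v$, and let $\tilde\mu$ be the law of $(\sfT,y)$. Then, with $\calN=\calN(\sfT,y)$,
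\begin{equation}\label{eq:entropy}
\kappa(\tilde\mu)\le H(y_o\,|\,x_o,\calN)-\E h(q_o).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a first moment.} Let $J$ be a finite set. For $Y\in J^n$, put $\nu^Y=n^{-1}\sum_j\delta_{(x^j,Y_j)}$, and let $N^j(Y)$ count the inputs of $j$ by sign and label. For $\nu\in\calP(D\times J)$, let $P_{\nu,x}$ be the law of independent Poisson counts with means $\int p^\pm(x,x')\,\nu(dx',\{b\})$, $b\in J$. Take a bounded continuous function $\psi(x,N)$, and a continuous function $g(x,N)\in\calP(J)$ whose entries are bounded away from zero. Define
\[
\Gamma_\nu(x,b)=\int g_b(x,N)e^{\psi(x,N)}P_{\nu,x}(dN),\qquad
\Lambda(\nu)=\log\int\sum_b\Gamma_\nu(x,b)\,\ell(dx),
\]
and
\[
\Xi_n=\sum_{Y\in J^n}e^{-n\Lambda(\nu^Y)}\prod_jg_{Y_j}\big(x^j,N^j(Y)\big)\,e^{\psi(x^j,N^j(Y))}.
\]
For fixed $Y$ the vectors $N^j(Y)$ are independent, because they involve different rows of $K$. By Le Cam's inequality, the law of $N^j(Y)$ is within $C/n$ of $P_{\nu^Y,x^j}$ in total variation. As $\Gamma$ is bounded below,
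\[
\E\,\Xi_n\le C\sum_{Y}e^{-n\Lambda(\nu^Y)}\prod_j\Gamma_{\nu^Y}(x^j,Y_j).
\]
Cover $\calP(D\times J)$ by finitely many sets on each of which $\Lambda$ and $\log\Gamma$ vary with $\nu$ by at most $\eps$. The labellings with $\nu^Y$ in one such set, containing $\nu$ say, contribute at most
\[
Ce^{2\eps n-n\Lambda(\nu)}\prod_j\sum_b\Gamma_\nu(x^j,b)
\le Ce^{2\eps n-n\Lambda(\nu)}\Big(\frac1n\sum_{j,b}\Gamma_\nu(x^j,b)\Big)^n=e^{2\eps n+o(n)}.
\]
Hence $\E\,\Xi_n\le e^{o(n)}$. By Markov's inequality and a diagonal argument, we may shrink $\calG_n$ so that $\Xi_n\le e^{o(n)}$ along every sequence $K\in\calG_n$. We do so for every size of $J$, and for a countable family of pairs $(\psi,g)$ that is dense for bounded pointwise convergence.

\emph{Step 2: labels that record the upstream tree.} Choose nested finite partitions $\mathcal D_m$ of $D$, with $\ell$-null boundaries and with diameters tending to zero. Define finite partitions $J_m$ of the space of $S$-labelled trees recursively, starting from the trivial partition $J_0$. The $J_m$-cell of a tree records
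\begin{itemize}
\item the label of the root and the $\mathcal D_m$-cell of its position;
\item for each sign and each cell of $J_{m-1}$, the number of children with that sign whose subtree lies in that cell, truncated at $m$.
\end{itemize}
These partitions are nested, have $\tilde\mu$-null boundaries and separate points. Let $N_m$ be the vector of counts of $\calN$ by sign and $J_m$-cell. Then $\sigma(x_o,N_m)$ increases to $\sigma(x_o,\calN)$.

On the graph, draw independent labels $y^n_j\sim q^n_j$. By (G), the empirical law of the labelled trees converges to $\tilde\mu$ in probability. Let $Y_j$ be the $J_m$-cell of the labelled tree $\sfT_j$. The vectors $Y$ and $y^n$ determine each other, so $H(Y)=\sum_jh(q^n_j)$. The Gibbs variational inequality, with $J=J_m$, gives
\[
\log\Xi_n\ge H(Y)+\E\Big[\sum_j(\log g_{Y_j}+\psi)\big(x^j,N^j(Y)\big)-n\Lambda(\nu^Y)\Big].
\]
Divide by $n$ and pass to the limit. Writing $Y_o$ for the cell of $(\sfT,y)$, we obtain
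\[
\E^{\tilde\mu}\psi(x_o,N_m)-\log\E^{\Pi_{\tilde\mu}}e^{\psi(x,N_m)}\le-\E^{\tilde\mu}\log g_{Y_o}(x_o,N_m)-\E h(q_o).
\]
The supremum of the left side over $\psi$ is the relative entropy of $\tilde\mu^\circ$ with respect to $\Pi_{\tilde\mu}$ on $\sigma(x_o,N_m)$. The infimum over $g$ of the first term on the right is $H(Y_o|x_o,N_m)$. This equals $H(y_o|x_o,N_m)$, because $Y_o$ determines $y_o$ and is determined by $(y_o,x_o,N_m)$. Letting $m\to\infty$ proves \eqref{eq:entropy}.
\end{proof}

\subsection{Decay of independent fluctuations}\label{ssec:rigid}

The system \eqref{eq:node} need not be a contraction: it can have several stable equilibria. It does contract perturbations that are independent between inputs.

\begin{lemma}\label{lem:rigid}
Fix a tame tree. Let $q$ be a random solution of \eqref{eq:node} on it, defined for all $t\in\R$. Suppose that, for each $v$ and $t$, the variables $q_w(t)$ at the children $w$ of $v$ are independent. Then $q$ is deterministic.
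\end{lemma}

\begin{proof}
Let $Q$ be a random probability on a finite set, with mean $\bar Q$. Let $r(Q)$ be the least $r\ge0$ such that
\[
\Var\big(Q(\phi)\big)\le r\Var_{\bar Q}(\phi)\qquad\text{for all functions }\phi .
\]
Then $r(Q)\le1$, and $r(Q)=0$ only if $Q$ is deterministic. We use three properties of $r$.

(a) If $Q_1,\dots,Q_m$ are independent, then $r(\bigotimes Q_i)\le\max_ir(Q_i)$. This is the tensorisation of maximal correlation \cite{Wi}. Indeed, the operator $\phi\mapsto Q_i(\phi)$ on $L^2(\bar Q_i)$ fixes constants, and maps centred functions to centred variables with norm $r(Q_i)^{1/2}$. The operator for the product is the tensor product of these.

(b) If $P$ is a Markov kernel with all entries at least $\eps$, then $r(QP)\le(1-\eps)r(Q)$. Indeed, $P(y,\cdot)\ge\eps\,\bar QP$ for every $y$, so $\Var_{P(y,\cdot)}(\phi)\ge\eps\Var_{\bar QP}(\phi)$. The law of total variance then gives $\Var_{\bar Q}(P\phi)\le(1-\eps)\Var_{\bar QP}(\phi)$.

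(c) For a deterministic probability $\rho$, we have $r(\int Q_s\,\rho(ds))\le\sup_sr(Q_s)$. This follows from the convexity of the variance as a function of the random variable, and its concavity as a function of the measure.

Put $r_v=\sup_tr(q_v(t))$. Since $q_v(t)=\int_{-\infty}^te^{-(t-s)}\Psi_v(q(s))\,ds$, these properties and Hypothesis~\ref{hyp:f} give
\[
r_v\le\big(1-e^{-C_f(1+m_v^2)}\big)\max_{w\text{ child of }v}r_w ,
\]
where $m_v$ is the number of children of $v$. Also $r_v=0$ if $m_v=0$. Start from $v$ and repeatedly move to a maximising child. Either we reach a leaf, or we meet infinitely many vertices with $m\le\Delta$. In both cases $r_v=0$.
\end{proof}

\begin{corollary}\label{cor:resample}
Fix a tame tree, and let $q$ be a deterministic solution of \eqref{eq:node} on $[0,\infty)$. Draw independent labels $y_v\sim q_v(0)$, and let $\tilde q$ be the solution with $\tilde q_v(0)=\delta_{y_v}$. Then, for every $v$,
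\[
\omega_v(L):=\sup_{t\ge L}\ \sup_q\ \E\|\tilde q_v(t)-q_v(t)\|\longrightarrow0\qquad\text{as }L\to\infty .
\]
\end{corollary}

\begin{proof}
The paths $\tilde q_w$ at the children of a vertex are independent, and $\Psi_v$ is affine in each of them. Hence $\E\tilde q$ solves \eqref{eq:node}, and $\E\tilde q=q$ by uniqueness. Suppose that the claim fails along solutions $q^i$ and times $t_i\to\infty$. All paths are $1$-Lipschitz, so a subsequence of $\tilde q^i(t_i+\cdot)$ converges in law. The limit satisfies the assumptions of Lemma~\ref{lem:rigid}, but its value at $v$ at time $0$ is not deterministic. This is a contradiction.
\end{proof}

We write $\bar\omega(L)=\E^{\mathrm{GW}}\omega_o(L)$. By dominated convergence, $\bar\omega(L)\to0$.

\subsection{Recurrence and decoupling}\label{ssec:rec}

For $K\in\calG_n$ and $z\in S^n$, solve \eqref{eq:node} with $q_j(0)=\delta_{z^j}$, and extend each path as a constant to negative times. Let $\mu^n_z$ be the empirical law of the trees $\sfT_j$ marked with these paths. The marks lie in the compact space of $1$-Lipschitz maps $\R\to\calP(S)$. Let $\calM$ be the set of all limit points of $\mu^n_z$ as $n\to\infty$, over all choices of $K$ and $z$. It is compact. We denote by $\vartheta_t$ the time shift of the marks.

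Under $\mu\in\calM$ the tree has law $\mathrm{GW}$, and the marks solve \eqref{eq:node} for $t\ge0$. The path at a vertex is therefore a function of the initial labels in its subtree. Lemma~\ref{lem:entropy} with $q^n_j=\delta_{z^j}$, together with Lemma~\ref{lem:kappa}(2), gives
\begin{equation}\label{eq:finitekappa}
\kappa(\mu)\le\log|S|\qquad\text{for all }\mu\in\calM .
\end{equation}
This bound concerns the paths on the whole time axis, and that is what forces recurrence.

\begin{lemma}\label{lem:rec}
For all $\delta,L>0$ there is $T_0$ with the following property. For every $\mu\in\calM$ there exist $0\le s<t\le T_0$ with $t-s\ge L$ and $\E^\mu\|q_o(t)-q_o(s)\|<\delta$.
\end{lemma}

\begin{proof}
For given $s,t$ the inequality is an open condition on $\mu$. By compactness it is enough to find $s,t$ for a fixed $\mu\in\calM$.

We extract an exchangeable limit by Ramsey's theorem, in the manner of Brunel and Sucheston \cite{BrS}. Consider the shifted solutions $q(iL+\cdot)$, $i\ge1$. For each $r$, the laws of the tree marked with $r$ of these lie in a compact metric space. Colour increasing $r$-tuples of indices by a finite cover of this space by small balls, apply Ramsey's theorem, and diagonalise over $r$ and the radius. We obtain times $t_1<t_2<\cdots$ in $L\mathbb N$ such that, for every $r$, the law of
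\[
\big(\sfT,\ q(t_{i_1}+\cdot),\dots,q(t_{i_r}+\cdot)\big),\qquad i_1<\dots<i_r,
\]
converges as $i_1\to\infty$. The limits define the law $\mu_\infty$ of a tree marked with a sequence $Q^1,Q^2,\dots$ of solutions of \eqref{eq:node} on $\R$. This law is unchanged if the sequence is replaced by a subsequence. By \eqref{eq:finitekappa} and Lemma~\ref{lem:kappa}(1,2), $\kappa(\mu_\infty)\le\log|S|$.

To give names to the vertices, order the children of each vertex at random. By the theorem of de Finetti and Ryll-Nardzewski \cite[Theorem~1.1]{Ka}, the $Q^r$ are conditionally independent and identically distributed given the tree and a random law $\mathsf P$. Almost surely, $\mathsf P$ is the limit of the empirical measures of $Q^1,\dots,Q^r$, and it is carried by solutions.

Consider the following property of the marked tree: as $r\to\infty$, the measures
\[
\frac1r\sum_{i\le r}\delta_{(Q^i_w)_{w\text{ child of }o}}
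\]
converge to a product measure over the children $w$. Under $\Pi_{\mu_\infty}$, given the signs and positions of the children, the sequences $(Q^i_w)_{i\ge1}$ are independent, and each of them is exchangeable. So the property holds $\Pi_{\mu_\infty}$-almost surely. Since $\kappa(\mu_\infty)<\infty$, it holds $\mu_\infty$-almost surely. By Lemma~\ref{lem:kappa}(3) it holds at every vertex.

Thus $\mathsf P$ almost surely satisfies the assumptions of Lemma~\ref{lem:rigid}, and is a Dirac mass. Hence $Q^1=Q^2$, which means that $\E^\mu\|q_o(t_{i+1})-q_o(t_i)\|\to0$.
\end{proof}

Let $\calM_*$ be the compact set of all limits of sequences $\vartheta_{T_i}\mu_i$ with $\mu_i\in\calM$ and $T_i\to\infty$. By the definitions of $\calM$ and $\calM_*$, for any metric inducing the weak topology,
\begin{equation}\label{eq:uniform}
\lim_{T\to\infty}\ \limsup_{n\to\infty}\ \sup_{K\in\calG_n,\ z\in S^n}\operatorname{dist}\big(\vartheta_T\mu^n_z,\calM_*\big)=0 .
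\end{equation}

\begin{proposition}\label{prop:decouple}
Every $\mu_*\in\calM_*$ satisfies $\kappa(\mu_*)=0$.
\end{proposition}

\begin{proof}
Let $\vartheta_{T_i}\mu_i\to\mu_*$. Fix $\delta$ and $L$, and let $s_i<t_i\le T_0$ be the times given by Lemma~\ref{lem:rec} for $\mu_i$. Take $(\sfT,q)\sim\mu_i$ and draw conditionally independent labels $y_v\sim q_v(s_i)$. Let $\tilde q$ solve \eqref{eq:node} from $\tilde q_v(s_i)=\delta_{y_v}$, extended as a constant before $s_i$. Let $\tilde\mu_i$ be the law of $(\sfT,\tilde q)$.

Since $T_i-s_i\to\infty$, Corollary~\ref{cor:resample} shows that $\vartheta_{T_i}\tilde\mu_i$ also converges to $\mu_*$. The path $\tilde q_v$ is a function of the labelled subtree at $v$. Lemmas~\ref{lem:kappa} and~\ref{lem:entropy} therefore give
\begin{equation}\label{eq:kappabound}
\kappa(\mu_*)\le\liminf_{i\to\infty}\Big(H(y_o\,|\,x_o,\calN)-\E h\big(q_o(s_i)\big)\Big),\qquad\calN=\calN(\sfT,y).
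\end{equation}

We now predict $q_o(s_i)$ from upstream. The vector
\[
\hat q=\int_{s_i}^{t_i}e^{-(t_i-r)}\Psi_o\big(\tilde q(r)\big)\,dr=\tilde q_o(t_i)-e^{-(t_i-s_i)}\delta_{y_o}
\]
is a function of $(x_o,\calN)$. By Corollary~\ref{cor:resample} and the choice of $s_i$ and $t_i$,
\[
\E\|\hat q-q_o(s_i)\|\le\delta':=e^{-L}+\bar\omega(L)+\delta .
\]
The conditional law of $y_o$ given $(x_o,\calN)$ is $\bar q=\E[q_o(s_i)\,|\,x_o,\calN]$. By Jensen's inequality $\E\|\bar q-\hat q\|\le\delta'$, and so $\E\|\bar q-q_o(s_i)\|\le2\delta'$. Let $\varpi$ be a concave modulus of continuity of $h$. The expression in \eqref{eq:kappabound} is
\[
\E h(\bar q)-\E h\big(q_o(s_i)\big)\le\varpi(2\delta').
\]
Letting $\delta\to0$ and $L\to\infty$ completes the proof.
\end{proof}

\subsection{Limiting equations}\label{ssec:limit}

The recursion \eqref{eq:qaL} makes sense on a tree, and we use the same notation there.

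\begin{lemma}\label{lem:identify}
Let $\mu_*\in\calM_*$ and $a(t,x)=\E^{\mu_*}[q_o(t)\,|\,x_o=x]$. Then $a\in\calE$. Moreover $\E^{\mu_*}\|q_o(0)-q^{a,L}_o(0)\|\to0$ as $L\to\infty$, uniformly over $\mu_*\in\calM_*$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:decouple}, given $x_o$ the subtrees at the children form a Poisson process. Draw a label from $q_w(t)$ at each child $w$. By the marking theorem, the counts by sign and label are independent Poisson variables with means $\lambda[a(t)](x_o)$. Hence
\begin{equation}\label{eq:closure}
\E^{\mu_*}\big[\Psi_o(q(t))\,\big|\,x_o\big]=F[a(t)](x_o).
\end{equation}
Taking conditional expectations in \eqref{eq:node} shows that $a\in\calE$.

Let $\sfT_{\le L}$ be the unmarked tree cut at depth $L$. Iterating the Poisson property shows that, given $\sfT_{\le L}$, the marked subtrees at depth $L$ are independent, with laws $\mu_*(\cdot\,|\,x_o=x_w)$. This has two consequences. First, since each $\Psi_v$ is multi-affine,
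\[
\E^{\mu_*}[q_o(0)\,|\,\sfT_{\le L}]=q_o^{a,L}(0).
\]
Second, given the whole unmarked tree, the paths at the children of any vertex are independent. By Lemma~\ref{lem:rigid}, $q$ is a function of the unmarked tree. By martingale convergence, the mean square Euclidean distance between $q_o(0)$ and $q_o^{a,L}(0)$ decreases to zero. It is a continuous function of $\mu_*$, so Dini's theorem gives the uniformity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The path $s\mapsto\E^\mu[\delta_{x_o}\otimes q_o(s)]$, $s\in[0,L]$, depends continuously on $\mu$. For $\mu=\vartheta_T\mu^n_z$ it is $\bar\mu^n_{T+s}$. For $\mu\in\calM_*$ it is the restriction of an element of $\calE$. By \eqref{eq:uniform} we can fix $T$ so that, with high probability and for all $z$, the path $\bar\mu^n_{T+s}$ is within $\eps/2$ of such a restriction. Lemma~\ref{lem:finite} then gives \eqref{eq:main} for $t=T$.

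This bound is uniform in $z$. Conditioning on $X_{t-T}$ extends it to all $t\ge T$, and averaging over $z\sim\pi_n$ extends it to the stationary chain. For that chain it follows that $\hat\mu^n_0$ approaches $\calX$, and that $\hat\mu^n_s$ approaches the image of $\hat\mu^n_0$ under any continuous extension of $\Phi_s$. The two have the same law, so every limit law is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:micro}]
Choose $L$ by Lemma~\ref{lem:identify}. For each $a\in\calE$, the quantity $\E^\mu\|q_o(0)-q_o^{a,L}(0)\|$ is continuous in $\mu$, and it is jointly continuous in $(\mu,a)$. The first claim now follows from \eqref{eq:uniform} and Lemma~\ref{lem:finite}. If $\calE$ is a single point, then $q_j^{a,L}$ does not depend on $z$. The marginals of $X_t$ for $t\ge T$, and those of $\pi_n$, are mixtures of the marginals at time $T$. By convexity they satisfy the same bound, and the second claim follows.
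\end{proof}

\subsection{Attractors and the stationary state}\label{ssec:attr}

\begin{proof}[Proof of Theorem~\ref{thm:attr}]
Attractors are Lyapunov stable. Choose $\eta>0$ so small that the points of $\calX$ within $3\eta$ of $\calA$ are uniformly attracted, and their orbits stay within $\eps-\eta$ of $\calA$. Choose $L$ so that $\Phi_L$ brings these points within $\eta$ of $\calA$. Put $U=\{\nu\in\calP(D\times S):d_W(\nu,\calA)\le2\eta\}$.

By Theorem~\ref{thm:main} with accuracy $\eta$, there is $c_0>0$ such that for all $z$ and all large $t$ the following event has probability at most $e^{-c_0n}$: $\hat\mu^n_t\in U$, and either $\hat\mu^n_{t+L}\notin U$ or the distance to $\calA$ exceeds $\eps$ during $[t,t+L]$. A union bound over successive intervals proves (1).

For (2) we compare fluxes, as in the theory of small random perturbations \cite{Ru,Be}. By compactness it is enough to treat one point $a\in\overline{\mathcal B}\setminus\calA$, and we may assume that $d_W(a,\calA)>3\eta$. In the stationary chain, entering and leaving $U$ over a time $L$ are equally likely. Hence, for all $k\ge1$ and $T\ge0$,
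\begin{equation}\label{eq:flux}
\PP_{\pi_n}\big(\hat\mu^n_T\notin U,\ \hat\mu^n_{T+kL}\in U\big)\le ke^{-c_0n}.
\end{equation}
We show that the network can pass from $a$ to $U$ at an arbitrarily small exponential cost.

\emph{Step 1: steering the field equation.} All entries of $F[\cdot]$ are bounded below by some $c_1>0$, since the input vanishes with positive probability. Fix $\delta_0\in(0,1)$ and put $\delta_t=\delta_0e^{-t}$. For $a'\in\mathcal B$ define
\[
\tilde a(t)=\Phi_ta'+e^{-t}(a-a')\in\calX,\qquad
g_t=F[\tilde a(t)]+\delta_t^{-1}\big(F[\Phi_ta']-F[\tilde a(t)]\big).
\]
By \eqref{eq:Flip}, the second term of $g_t$ is at most $C\delta_0^{-1}\|\lambda[a]-\lambda[a']\|_\infty$. We choose $a'$ so close to $a$ that $g_t(x)\in\calP(S)$ for all $t$ and $x$. Then $\tilde a(0)=a$, and
\[
\partial_t\tilde a=-\tilde a+F[\Phi_ta']=-\tilde a+(1-\delta_t)F[\tilde a]+\delta_tg_t .
\]
This is the field equation for the response function $\tilde f_t(x,N)=(1-\delta_t)f(x,N)+\delta_tg_t(x)$. Since $a'\in\mathcal B$, we can fix $k$ with $d_W(\tilde a(kL),\calA)<\eta$.

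\emph{Step 2: steering the network.} Let $\tilde\PP_z$ be the law of the chain that uses $f$ up to time $T$, and uses $\tilde f_t$ at time $T+t$. Let $\mu_*\in\calM_*$, and solve the single-neuron equations for $\tilde f_t$ from the marks at time $0$. By Lemma~\ref{lem:kappa}(2), the new marks still have $\kappa=0$. So \eqref{eq:closure} applies to them, and their conditional mean solves the modified field equation.

By \eqref{eq:trunc}, the mean profile at time $kL$ depends continuously on the law of the tree marked at time $0$. We now use \eqref{eq:uniform}, the continuous dependence of the modified field equation on its initial value, and Lemma~\ref{lem:finite}. They provide $T$ and $\eps'>0$ such that, with high probability, every $z$ in
\[
\mathcal S_n=\{z\in S^n:d_W(\bar\mu^n_T,a)\le\eps'\}
\]
satisfies $\tilde\PP_z(E)\ge1/2$, where $E$ is the event in \eqref{eq:flux}.

\emph{Step 3: the cost.} By convexity and Hypothesis~\ref{hyp:f},
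\[
\mathcal R\big(\tilde f_t(x,N)\,\|\,f(x,N)\big)\le\delta_t\,C_f(1+|N|^2).
\]
Sum over the neurons, integrate in time and use (G). This gives $\mathcal R(\tilde\PP_z\|\PP_z)\le C_2\delta_0n$, with $C_2$ independent of $\delta_0$, $k$ and $T$. The inequality $\tilde\PP_z(E)\log(1/\PP_z(E))\le\mathcal R(\tilde\PP_z\|\PP_z)+\log2$ then yields $\PP_z(E)\ge\frac14e^{-2C_2\delta_0n}$ for $z\in\mathcal S_n$.

Take $\delta_0\le c_0/(4C_2)$. By \eqref{eq:flux}, $\pi_n(\mathcal S_n)\le4ke^{-c_0n/2}$. Finally, stationarity and Lemma~\ref{lem:finite} give
\[
\pi_n\big(d_W(\hat\mu^n,a)\le\eps'/2\big)\le\pi_n(\mathcal S_n)+e^{-cn}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In a directed random network with a bounded number of synapses per neuron, a Wilson--Cowan equation describes the activity at all late times, whatever the initial configuration. Its bifurcation diagram therefore carries information about the stationary state of the network itself. On the ring, this turns the linear Turing criterion into a theorem about noise-induced patterns at finite connectivity.

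Three questions remain open. First, the transient $T$ is obtained by compactness, and we have no bound on it. Second, when several attractors coexist we do not determine the exponential rates of transition between them, nor which of them carries the stationary state. Third, it would be valuable to treat neurons that retain a memory of their inputs, such as those of \cite{AM}. Their one-time laws do not satisfy a closed system like \eqref{eq:node}, so the resampling in Proposition~\ref{prop:decouple} would need a substitute.

\appendix

\section{Proof of Lemma~\ref{lem:finite}}\label{app:finite}

Attach independent uniform variables to the rings of each clock, and use them to draw the new states. Fix $\delta>0$. Call $j$ \emph{regular} if $Z_L(\sfT_j)T^L/L!\le\delta$, and the undirected ball of radius $2L$ about $j$ is a tree with at most $M$ vertices. By (G) we can choose $L$, and then $M$, so that with high probability all but $\delta n$ neurons are regular.

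For regular $j$, let $X^{j,L}$ be the process obtained at $j$ when the neurons at depth $L$ in $\sfT_j$ are frozen at their initial states. The processes at the children of any vertex are then functions of disjoint sets of clocks, and so are independent. Hence the law of $X^{j,L}_t$ solves the frozen version of \eqref{eq:node}. By \eqref{eq:trunc} it is within $\delta$ of $q_j(t)$ for $t\le T$.

The processes $X^{j,L}$ and $X^j$ agree on $[0,T]$ outside the following event $B_j$: on some path from depth $L$ to the root, the last $L$ clocks ring in order during $[0,T]$. We have $\PP_z(B_j)\le Z_LT^L/L!\le\delta$. This proves the first bound.

For the second bound, fix $t$ and a function $\phi$ on $D\times S$ with $|\phi|\le1$. Each marked clock influences at most $M$ terms of each of the sums
\[
\sum_{j\text{ regular}}\phi(x^j,X_t^{j,L}),\qquad\sum_{j\text{ regular}}\mathbf 1_{B_j}.
\]
By the bounded differences inequality, each sum is within $\delta n$ of its mean except with probability $2e^{-\delta^2n/(2M^2)}$. Apply this to a finite net of Lipschitz functions $\phi$, and to a grid of times of mesh $\delta$. Between consecutive grid times at most $2\delta n$ clocks ring, except with exponentially small probability, and each $q_j$ moves by at most $\delta$. Taking $\delta$ small proves the second bound. The argument did not use that $f$ is independent of time. \qed

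\section{A monotonicity property of Bessel functions}

\begin{lemma}\label{lem:bessel}
Let $w(s)=sI_0(s)/I_1(s)$. Then $s\mapsto w(s)e^{w(s)}/I_0(s)$ is an increasing bijection from $(0,\infty)$ onto $(2e^2,\infty)$.
\end{lemma}

\begin{proof}
Put $u=w^2-s^2$ and $\chi=w^2/(w-1)$. The identities $I_0'=I_1$ and $I_1'=I_0-I_1/s$ give
\[
sw'=2w-u,\qquad su'=2(w-1)(\chi-u).
\]
Near zero, $w=2+s^2/4-s^4/96+O(s^6)$. Hence $u=4+s^4/48+O(s^6)$ and $\chi=4+s^4/16+O(s^6)$. So the inequalities $w>2$ and $u<\chi$ hold for small $s>0$.

Suppose that they first fail at $s_0$. When $w>2$ we have $\chi<2w$, so $w$ increases on $(0,s_0)$ and $w(s_0)>2$. Thus $u(s_0)=\chi(s_0)$. It follows that $u'(s_0)=0$ and $w'(s_0)>0$, and therefore $\chi'(s_0)>0$. This is impossible at the first zero of $\chi-u$.

Consequently $u'>0$ for all $s>0$, which says that $w'>s/w=(\log I_0)'$. So $e^w/I_0$ increases from $e^2$. The factor $w$ increases from $2$, and tends to infinity because $w>s$.
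\end{proof}

\end{document}
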